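\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cs}{\operatorname{cs}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bF}{\mathbf{F}}

\title{Normal subgroups with few conjugacy class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
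We extend It\^o's theorem on groups with three class sizes to normal subgroups. If the conjugacy classes of a finite group $G$ that lie in a normal subgroup $N$ have at most three different sizes, then $N$ is solvable. In the case that was open, where the sizes are $1,m,n$ with $m$ dividing $n$, we also show that $N/\bF(N)$ has prime power order. The proof depends on the classification of finite simple groups.

\vspace{0.25cm}

\noindent\textit{Mathematics Subject Classification:} 20E45, 20D10, 20D05
\end{abstract}

\section{Introduction}

The number of different conjugacy class sizes of a finite group has a strong effect on its structure (see the survey \cite{CC}). Write $\cs(G)$ for the set of class sizes of $G$. Two classical theorems of It\^o state that $G$ is nilpotent if $|\cs(G)|=2$ (\cite{Ito1}) and solvable if $|\cs(G)|=3$ (\cite{Ito2}). The groups with three class sizes were studied further by Rebmann \cite{Reb} and Camina \cite{Cam}, and their structure was determined by Dolfi and Jabara \cite{DJ}.

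A normal subgroup $N$ of $G$ is a union of classes of $G$, and one can ask for the same conclusions about $N$ from the set
\[
\cs_G(N)=\{\,|x^G| : x\in N\,\}.
\]
In \cite{ABF}, Alemany, Beltr\'an and Felipe extended the first theorem of It\^o: if $|\cs_G(N)|=2$, then $N$ is nilpotent. For the second theorem there are partial results. Let $\cs_G(N)=\{1,m,n\}$ with $1<m<n$. Akhlaghi, Beltr\'an, Felipe and Khatami \cite{ABFK} proved that $N$ is solvable when $m$ does not divide $n$, and they described $N$ in that case. Beltr\'an and Felipe \cite{BF} proved that $N$ is solvable when $n=mp^a$ for a prime $p$ not dividing $m$. We refer to \cite{BFM} for an overview of this work. To the best of our knowledge, the general case where $m$ divides $n$ has remained open, and we settle it here.

We call an element \emph{primary} if its order is a prime power, and \emph{biprimary} if its order has at most two prime divisors.

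\begin{thml}\label{thmA}
Let $N$ be a normal subgroup of a finite group $G$. If $|\cs_G(N)|\leq 3$, then $N$ is solvable. In fact, it is enough to assume that $|x^G|$ takes at most three values as $x$ runs over the biprimary elements of $N$.
\end{thml}

In the case not covered by \cite{ABFK}, we obtain much more than solvability.

\begin{thml}\label{thmB}
Let $N$ be a normal subgroup of a finite group $G$. Suppose that $|x^G|\in\{1,m,n\}$ for every biprimary $x\in N$, where $m$ divides $n$. Then either $N$ is nilpotent, or
\[
N=A\times(K\rtimes H),
\]
where $A\leq\bZ(G)$, $K$ is a nilpotent Hall subgroup of $N$, and $H$ is a Sylow subgroup of $N$. In the second case, either $K$ has prime power order, or every nontrivial element of $H/\bC_H(K)$ acts fixed-point-freely on $K/(K\cap\bZ(G))$. In particular, $N/\bF(N)$ has prime power order.
\end{thml}

The bound in Theorem \ref{thmA} is best possible, since $\cs(A_5)=\{1,12,15,20\}$. Non-nilpotent groups do occur in Theorem \ref{thmB}. For instance, if $D_8$ acts on $C_{15}$ by inversion through a quotient of order $2$, then $\cs(C_{15}\rtimes D_8)=\{1,2,30\}$.

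We point out that It\^o's theorem cannot simply be applied to $N$, because $\cs(N)$ may be larger than $\cs_G(N)$. Let $E$ be extraspecial of order $27$ and exponent $3$, and let $C_2$ invert $E/\bZ(E)$ and centralize $\bZ(E)$. For $N=Q_8\times E$ and $G=\SL_2(3)\times(E\rtimes C_2)$ we have $\cs_G(N)=\{1,6,36\}$, while $\cs(N)=\{1,2,3,6\}$.

Theorem \ref{thmA} can also be read as a statement about automorphisms. Taking $G=N\rtimes\Aut(N)$, we see that a finite group is solvable whenever its automorphism orbits have at most three different lengths.

\medskip

The proof of Theorem \ref{thmA} reduces to the following property of simple groups, which we check using the Classification. We write $M(S)$ for the Schur multiplier of $S$.

\begin{thml}\label{thmC}
Let $S$ be a non-abelian finite simple group not isomorphic to $A_6$, and let $1\neq s\in S$. Then $|s^S|$ is divisible by a prime that does not divide $|M(S)|$.
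\end{thml}

The group $A_6$ is a true exception, as it has classes of size $72$ and a multiplier of order $6$. It is treated separately in the reduction.

In Section \ref{sec:red} we deduce Theorems \ref{thmA} and \ref{thmB} from Theorem \ref{thmC}. The main step is Proposition \ref{prop:key}, which restricts how $N$ can act on two different Sylow subgroups of $\bF(N)$. We then prove Theorem \ref{thmC}, for alternating and sporadic groups in Section \ref{sec:alt} and for groups of Lie type in Section \ref{sec:lie}.

\section{Reduction to simple groups}\label{sec:red}

Throughout this section we take Theorem \ref{thmC} for granted. All groups are finite. We use freely the basic theory of coprime actions in \cite[Chapters 3 and 4]{FGT}, and also the following known results.

\begin{itemize}
\item \emph{Thompson's lemma} \cite[Theorem 4.31]{FGT}. Let $T\times Y$ act on a $q$-group $V$, where $T$ is a $q$-group and $Y$ is a $q'$-group. If $Y$ centralizes $\bC_V(T)$, then $Y$ centralizes $V$.
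\item \emph{The Hall--Higman lemma} \cite[Theorem 3.21]{FGT}. If $R$ is solvable, then the centralizer in $R$ of $\bO_{q',q}(R)/\bO_{q'}(R)$ lies in $\bO_{q',q}(R)$. Hence the $q'$-elements of this centralizer lie in $\bO_{q'}(R)$.
\item \emph{The Fein--Kantor--Schacher theorem} \cite{FKS}. A transitive permutation group of degree greater than $1$ has an element of prime power order without fixed points. This result depends on the Classification.
\end{itemize}

We will work in the following situation.

\begin{hypothesis}\label{hyp}
$N$ is a normal subgroup of $G$, and $Z=N\cap\bZ(G)$. There are positive integers $m<n$, with $m$ dividing $n$, such that $|x^G|\in\{m,n\}$ for every biprimary $x\in N\setminus Z$.
\end{hypothesis}

This covers the case of a single noncentral size $m$, by taking $n=2m$. The hypothesis passes to every normal subgroup of $G$ contained in $N$. We say that a biprimary element $x\in N\setminus Z$ is \emph{short} if $|x^G|=m$ and \emph{long} if $|x^G|=n$. We write $O_q=\bO_q(N)$ for each prime $q$, and we set
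\[
\sigma=\{\,q : \bO^q(N)\text{ does not centralize }O_q\,\}.
\]
Recall that $\bO^q(N)$ is generated by the primary $q'$-elements of $N$.

Let $y,z\in N$ be commuting primary elements of coprime orders. Then $yz$ is biprimary and $\bC_G(yz)=\bC_G(y)\cap\bC_G(z)$. If $y$ is long, then $|(yz)^G|$ is a multiple of $n$, and so it equals $n$. Therefore
\begin{equation}\label{eq:long}
y\text{ long}\quad\Longrightarrow\quad\bC_G(y)\leq\bC_G(z).
\end{equation}

The first lemma compares two centralizers by means of Thompson's lemma. Arguments of this kind are well known in the study of class sizes; compare \cite{Cam} and \cite{CDJ}.

\begin{lemma}\label{lem:thompson}
Assume Hypothesis \ref{hyp}. Let $U\leq V\leq N$ be normal subgroups of $G$ such that $U$ is a $q'$-group and $V/U$ is a $q$-group. Let $y\in N$ be a biprimary $q'$-element that does not centralize $V/U$, and let $T\in\Syl_q(\bC_G(y))$. Then $y$ is long, and there is a short $q$-element $w\in\bC_V(T)$ that does not commute with $y$.
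\end{lemma}

\begin{proof}
The group $T\times\langle y\rangle$ acts on $V/U$. By Thompson's lemma, $y$ does not centralize $\bC_{V/U}(T)$. This group equals $\bC_V(T)U/U$, because $|T|$ and $|U|$ are coprime. Hence some $q$-element $w\in\bC_V(T)$ does not commute with $y$. In particular, $w$ and $y$ are noncentral and $w\notin T$. Thus $T\langle w\rangle$ is a $q$-subgroup of $\bC_G(w)$ that is larger than $T$, and so $|w^G|_q<|y^G|_q$. Since $m$ divides $n$, it follows that $w$ is short and $y$ is long.
\end{proof}

\begin{lemma}\label{lem:sigma}
Assume Hypothesis \ref{hyp}. Let $R\leq N$ be a solvable normal subgroup of $G$, and let $q\notin\sigma$ be a prime. Then $R/\bO_{q'}(R)$ is a $q$-group, and it is centralized by $\bO^q(N)$.
\end{lemma}

\begin{proof}
We first show that every short $q$-element $w\in R$ lies in $O_q$. Let $p\neq q$ be a prime. As $w$ is not long, it centralizes $\bO_{p',p}(R)/\bO_{p'}(R)$ by Lemma \ref{lem:thompson}. Hence $w\in\bO_{p'}(R)$ by the Hall--Higman lemma. Therefore
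\[
w\in\bigcap_{p\neq q}\bO_{p'}(R)=\bO_q(R)\leq O_q.
\]

Now let $y\in N$ be a primary $q'$-element. Since $q\notin\sigma$, the element $y$ centralizes $O_q$, and so it commutes with every short $q$-element of $R$. By Lemma \ref{lem:thompson}, $y$ centralizes $\bO_{q',q}(R)/\bO_{q'}(R)$. Thus $\bO^q(N)$ centralizes this section. By the Hall--Higman lemma, every $q'$-element of $R$ lies in $\bO_{q'}(R)$, and so $R=\bO_{q',q}(R)$.
\end{proof}

The next lemma is a standard use of \cite{FKS}, which is also an ingredient of \cite{ABF}.

\begin{lemma}\label{lem:fks}
Assume Hypothesis \ref{hyp}, and let $Q\in\Syl_q(N)$. If $Q$ is not central in $N$, then $q$ divides $n$.
\end{lemma}

\begin{proof}
Apply the Fein--Kantor--Schacher theorem to the action of $N$ on the cosets of $\bC_N(Q)$. We obtain a primary element $x\in N$ that centralizes no Sylow $q$-subgroup of $N$. Then $q$ divides $|x^N|$. This number divides $|x^G|$, which divides $n$.
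\end{proof}

We now look at two primes at once.

\begin{lemma}\label{lem:two}
Assume Hypothesis \ref{hyp}. Let $g\in N$ be a biprimary $q'$-element that does not centralize $O_q$.
\begin{itemize}
\item[(a)] Let $u\in N$ be a primary $q'$-element that centralizes $O_q$. If $\bC_G(g)\leq\bC_G(u)$, then $u\in Z$. In particular, every power of $g$ that centralizes $O_q$ lies in $Z$.
\item[(b)] If $g$ is primary, then every $q$-element of $\bC_N(g)$ centralizes $O_p$ for all primes $p\neq q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $T\in\Syl_q(\bC_G(g))$. By Lemma \ref{lem:thompson}, $g$ is long and some $w\in\bC_{O_q}(T)$ does not commute with $g$. Suppose that $u\notin Z$. The element $uw$ is biprimary, and $\bC_G(uw)=\bC_G(u)\cap\bC_G(w)$. This is a proper subgroup of $\bC_G(u)$, because it does not contain $g$. Hence $|(uw)^G|>|u^G|\geq m$, so $uw$ is long and $|\bC_G(uw)|=|\bC_G(g)|$. On the other hand, $T\leq\bC_G(g)\leq\bC_G(u)$, and so $\bC_G(uw)$ contains the $q$-group $T\langle w\rangle$. As $w\notin T$, this group has order greater than $|\bC_G(g)|_q$, a contradiction. For the last assertion, apply the first one to the primary parts of the given power of $g$.

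(b) Suppose that a $q$-element $y\in\bC_N(g)$ does not centralize $O_p$, where $p\neq q$. Then $y$ is long by Lemma \ref{lem:thompson}, and $\bC_G(y)\leq\bC_G(g)$ by \eqref{eq:long}. Thus $g$ centralizes $\bC_{O_q}(y)$. By Thompson's lemma, $g$ centralizes $O_q$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Assume Hypothesis \ref{hyp}. Let $g\in N$ be a primary $q'$-element that does not centralize $O_q$, and let $Q$ be a $q$-subgroup of $N$ normalized by $g$. Then $Q$ centralizes $O_p$ for all primes $p\neq q$.
\end{proposition}

\begin{proof}
Write $P=O_p$, and suppose that $\overline Q=Q/\bC_Q(P)$ is nontrivial. Let $d>1$ be the order of the automorphism of $O_q$ induced by $g$.

Let $x\in P$. Then $gx$ lies in $P\langle g\rangle$, so it is a biprimary $q'$-element. It acts on $O_q$ in the same way as $g$, and hence $(gx)^d\in Z$ by Lemma \ref{lem:two}(a). In particular $g^d\in Z$. Since $(gx)^d=g^d\,x^{g^{d-1}}\cdots x^g\,x$, we obtain
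\begin{equation}\label{eq:norm}
x^{g^{d-1}}\cdots x^g\,x\in P\cap Z\qquad\text{for all }x\in P.
\end{equation}

The subgroup $\bC_Q(P)\times\langle g^d\rangle$ is normal in $Q\langle g\rangle$ and centralizes $P$. The quotient is $\overline Q\rtimes\langle\overline g\rangle$, where $\overline g$ has order $d$. If $0<i<d$, then $g^i$ does not centralize $O_q$, so $\bC_Q(g^i)\leq\bC_Q(P)$ by Lemma \ref{lem:two}(b). By coprime action, $\overline g^{\,i}$ has no nontrivial fixed point on $\overline Q$. Therefore $\overline Q\rtimes\langle\overline g\rangle$ is a Frobenius group with kernel $\overline Q$.

This Frobenius group acts on the Frattini quotient $W$ of $P/(P\cap Z)$, which is a vector space over $\mathbb F_p$. The coprime action of $Q$ is nontrivial on $P$ and trivial on $P\cap Z$, so it is nontrivial on $W$. Thus $[W,Q]$ is a nonzero module on which $\overline Q$ has no nonzero fixed vector. By \cite[Theorem 15.16]{CTFG}, such a module has a basis that is permuted by $\langle\overline g\rangle$ in orbits of length $d$. Consequently $1+\overline g+\cdots+\overline g^{\,d-1}$ does not annihilate $W$. This contradicts \eqref{eq:norm}.
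\end{proof}

\begin{theorem}\label{thm:solv}
Assume Hypothesis \ref{hyp}. Then $N$ is solvable.
\end{theorem}

\begin{proof}
Suppose not. We may assume that every normal subgroup of $G$ properly contained in $N$ is solvable, and hence lies in the solvable radical $R$ of $N$. Then $N$ is perfect and $N/R$ is a chief factor of $G$, say $N/R\cong S^t$ with $S$ non-abelian simple. Note that $\bO^q(N)=N$ for all primes $q$.

If $p\in\sigma$, then $\bC_N(O_p)$ is normal in $G$ and proper in $N$. Together with Lemma \ref{lem:thompson}, this gives
\begin{equation}\label{eq:out}
p\in\sigma\quad\Longrightarrow\quad\bC_N(O_p)\leq R\ \text{ and all primary $p'$-elements of $N\setminus R$ are long.}
\end{equation}
We will also use the fact that if $y\in N$ and $s\in S$ is a coordinate of $yR\in S^t$, then $|s^S|$ divides $|y^G|$. Let $\rho$ be the set of primes that divide $|S|$ but not $|M(S)|$.

\medskip
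\noindent\emph{Step 1. If $q\in\rho\setminus\sigma$, then $q$ does not divide $m$, and $N\setminus R$ contains a short $q$-element.}

By Lemma \ref{lem:sigma}, $N/\bO_{q'}(R)$ is a perfect central extension of $S^t$ whose kernel is the $q$-group $R/\bO_{q'}(R)$. This kernel is a quotient of $M(S^t)\cong M(S)^t$, so it is trivial. Hence $q$ does not divide $|R|$. Let $T\in\Syl_q(G)$ and choose $1\neq y\in\bZ(T)\cap N$. Then $y\notin R$, so $y$ is not central in $N$. By Lemma \ref{lem:fks}, $q$ divides $n$. As $q$ does not divide $|y^G|$, we have $|y^G|=m$.

\medskip
\noindent\emph{Step 2. If $q\in\sigma$ divides $|S|$, then $\sigma=\{q\}$.}

The group $N/R$ has no normal $q$-complement. By the normal complement theorem of Frobenius \cite[Theorem 5.26]{FGT}, some nontrivial $q$-subgroup $X/R$ of $N/R$ is normalized by a nontrivial primary $q'$-element $hR$. Let $Q\in\Syl_q(X)$, so that $X=RQ$. By the Frattini argument in $X\langle h\rangle$, the coset $hR$ contains an element normalizing $Q$. Passing to the appropriate primary part, we find a primary $q'$-element $g\in hR$ normalizing $Q$. By \eqref{eq:out}, $g$ does not centralize $O_q$. Hence $Q$ centralizes $O_p$ for all $p\neq q$, by Proposition \ref{prop:key}. Since $Q$ is not contained in $R$, it follows from \eqref{eq:out} that no prime $p\neq q$ belongs to $\sigma$.

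\medskip
\noindent\emph{Step 3. We have $S\cong A_6$ and $\sigma\subseteq\{5\}$.}

If $|\rho|\leq1$, then the center of a suitable Sylow subgroup of $S$ contains an element $s\neq1$ such that no prime in $\rho$ divides $|s^S|$. So Theorem \ref{thmC} shows that $|\rho|\leq 1$ forces $S\cong A_6$, and then $\rho=\{5\}$.

Suppose that $\sigma$ is not empty. Then $\rho\subseteq\sigma$, by Step 1 and \eqref{eq:out}. By Step 2 we have $|\rho|\leq1$. Hence $S\cong A_6$, and $\sigma=\{5\}$ by Step 2 again.

Suppose that $\sigma$ is empty. We may assume that $\rho$ is not empty. By Step 1, no prime in $\rho$ divides $m$, and there is a short element $y\in N\setminus R$. If $s$ is a nontrivial coordinate of $yR$, then no prime in $\rho$ divides $|s^S|$. Thus $S\cong A_6$ by Theorem \ref{thmC}.

\medskip
\noindent\emph{Step 4. The final contradiction.}

In $A_6$, the nontrivial $2$-elements have class size $45$ or $90$, and the nontrivial $3$-elements have class size $40$. We claim that all $2$-elements and $3$-elements of $N\setminus R$ are long. If $\sigma=\{5\}$, this is \eqref{eq:out}. If $\sigma$ is empty, it holds because their class sizes are divisible by $5$, while $m$ is not, by Step 1.

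By Lemma \ref{lem:sigma}, $[R,N]\leq\bO_{q'}(R)$ for all $q\neq5$, and so $[R,N]\leq O_5$. We use bars for images in $G/O_5$. Then $\overline N$ is a perfect central extension of $S^t$. It is therefore a central product of quasisimple groups $L_1,\ldots,L_t$ with $L_i/\bZ(L_i)\cong A_6$. For every $3$-element $x\in N$, coprime action gives
\begin{equation}\label{eq:bar}
\bC_{\overline G}(\overline x)=\overline{\bC_G(x)},\qquad\text{and hence}\qquad |x^G|_3=|\overline x^{\,\overline G}|_3 .
\end{equation}

Assume that $t\geq2$. Choose a $3$-element $a\in L_1\setminus\bZ(L_1)$ and a $2$-element $b\in L_2\setminus\bZ(L_2)$. Let $x$ and $y$ be the $3$-part and the $2$-part of a preimage of $ab$ in $N$. Then $\overline x=a$, $\overline y=b$, and $x$ is long. By \eqref{eq:long} and \eqref{eq:bar}, we have $\bC_{\overline G}(a)\leq\bC_{\overline G}(b)$. This is impossible, since $L_2$ centralizes $a$ but not $b$.

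Thus $t=1$ and $\overline N$ is quasisimple. The group $B$ of automorphisms of $\overline N$ induced by $\overline G$ embeds in $\Aut(A_6)$, so $|B|_3=9$. Let $x\in N\setminus R$ be a $3$-element. Conjugation by $\overline x$ is a nontrivial $3$-element of $B$ fixing $\overline x$. By \eqref{eq:bar}, $9$ does not divide $|x^G|=n$. But a $2$-element $y\in N\setminus R$ is also long, and $45$ divides $|y^G|=n$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The noncentral biprimary elements of $N$ have at most two class sizes in $G$. By Theorem \ref{thm:solv}, we may assume that there are exactly two, say $m<n$, and that $m$ does not divide $n$.

Let $x\in N\setminus\bZ(G)$. If $y$ and $z$ are two different noncentral primary parts of $x$, then $|(yz)^G|\in\{m,n\}$ is a multiple of both $|y^G|$ and $|z^G|$. So these three numbers are equal, and $\bC_G(y)=\bC_G(yz)=\bC_G(z)$. It follows that $\bC_G(x)$ is the centralizer of any one noncentral primary part of $x$. Hence $\cs_G(N)=\{1,m,n\}$, with $m<n$ and $m$ not dividing $n$. By the main theorem of \cite{ABFK}, a normal subgroup with these class sizes is solvable.
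\end{proof}

The same lemmas now give the structure of $N$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Replacing $n$ by $2m$ if $m=n$, we may assume Hypothesis \ref{hyp}. Then $N$ is solvable by Theorem \ref{thm:solv}. By Lemma \ref{lem:sigma} with $R=N$, the group $N$ has a normal $q$-complement for every $q\notin\sigma$. The intersection $K$ of these complements is a normal Hall $\sigma$-subgroup of $N$, and $N/K$ is nilpotent. We assume that $N$ is not nilpotent, so that $\sigma$ is not empty.

\medskip
\noindent\emph{Step 1. $K$ is nilpotent.}

Otherwise, let $F=\bF(K)$ and choose a prime $q$ with $X/F=\bO_q(K/F)\neq1$. Let $Q\in\Syl_q(X)$. By the Frattini argument, $N=F\,\bN_N(Q)$. As $q\in\sigma$, some primary $q'$-element of $N$ acts nontrivially on $O_q$, and hence on $O_q/\Phi(O_q)$. Since $F$ acts trivially on $O_q/\Phi(O_q)$, there is such an element in $\bN_N(Q)$. By Proposition \ref{prop:key}, $Q$ centralizes $\bO_{q'}(F)$. Then $X=Q\times\bO_{q'}(F)$ is nilpotent, so $X=F$, a contradiction.

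\medskip
Let $L$ be a complement of $K$ in $N$. It is nilpotent.

\medskip
\noindent\emph{Step 2. $L/(L\cap Z)$ has prime power order.}

Fix $p\in\sigma$. The index of $\bC_N(O_p)$ in $N$ is not a power of $p$. Since $K$ is nilpotent, this means that some primary element $y\in L$ does not centralize $O_p$. By Lemma \ref{lem:thompson}, $y$ is long. Let $z\in L\setminus Z$ be primary, of order coprime to that of $y$. Then $z$ commutes with $y$, and $\bC_G(y)\leq\bC_G(z)$ by \eqref{eq:long}. By Lemma \ref{lem:two}(a), $z$ does not centralize $O_p$. So $z$ is long as well, and $\bC_G(z)=\bC_G(y)$.

Suppose that two primes $q<r$ divide $|L:L\cap Z|$. Then an element $z$ as above exists, and we may repeat the argument with $z$ in place of $y$. We conclude that every primary element of $L\setminus Z$ is long, acts nontrivially on $O_p$, and has centralizer $\bC_G(y)$. Hence $\bC_G(h)=\bC_G(y)$ for all $h\in L\setminus Z$, and in particular $L$ is abelian. If $L/(L\cap Z)$ were not cyclic, then by \cite[Theorem 6.21]{FGT} we would have
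\[
O_p=\langle\,\bC_{O_p}(h) : h\in L\setminus Z\,\rangle=\bC_{O_p}(y),
\]
which is false. So $L/(L\cap Z)$ is cyclic.

The complements of $K$ in $N$ are conjugate, so $G=K\,\bN_G(L)$. As $r$ does not divide $|K|$, some $T\in\Syl_r(G)$ normalizes $L$. Let $L_q$ be the Sylow $q$-subgroup of $L$. Since $r>q$, the group $T$ acts trivially on the cyclic $q$-group $L_q/(L_q\cap Z)$. It also centralizes $L_q\cap Z$, and so it centralizes $L_q$. Because $L_q$ contains a long element, $r$ does not divide $n$. But $L$ contains an $r$-element that acts nontrivially on $O_p$, and this contradicts Lemma \ref{lem:fks}.

\medskip
By Step 2, $L=A\times H$ with $A\leq\bZ(G)$ and $H$ a Sylow subgroup of $N$. Thus $N=A\times(K\rtimes H)$.

\medskip
\noindent\emph{Step 3. If $|\sigma|\geq2$, then $\bC_K(y)\leq Z$ for every $y\in H\setminus\bC_H(K)$.}

Choose $p\in\sigma$ such that $y$ does not centralize $O_p$. Then $y$ is long. Let $q\in\sigma$ be different from $p$, and let $u\in\bC_{O_q}(y)$. We have $\bC_G(y)\leq\bC_G(u)$ by \eqref{eq:long}, and $u$ is a primary $p'$-element centralizing $O_p$. By Lemma \ref{lem:two}(a), $u\in Z$. So $\bC_{O_q}(y)\leq Z$. Since $q\in\sigma$, the group $O_q$ is not contained in $Z$, and therefore $y$ does not centralize $O_q$. Exchanging the roles of $p$ and $q$, we also get $\bC_{O_p}(y)\leq Z$. Hence $\bC_K(y)\leq Z$.

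\medskip
If $|\sigma|=1$, then $K$ has prime power order. Otherwise, Step 3 and coprime action show that every element of $H\setminus\bC_H(K)$ acts fixed-point-freely on $K/(K\cap Z)$. In both cases $A\times K\leq\bF(N)$, so $N/\bF(N)$ has prime power order.
\end{proof}

\section{Alternating and Sporadic Groups}\label{sec:alt}

It remains to prove Theorem \ref{thmC}. The Schur multipliers of the finite simple groups are listed in \cite[Theorem 5.1.4]{KL}, and the centralizer orders quoted below for individual groups are from \cite{Atlas}. We begin with two sufficient conditions, which will also be used in the next section.

\begin{lemma}\label{lem:crit}
Let $S$ be a non-abelian simple group. The conclusion of Theorem \ref{thmC} holds for $S$ in each of the following cases.
\begin{itemize}
\item[(a)] $M(S)$ is a $p$-group, possibly trivial, for some prime $p$.
\item[(b)] $M(S)$ is a $\{2,3\}$-group, $5$ divides $|S|$, and $S$ has a self-centralizing Sylow subgroup of prime order $\ell>5$.
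\end{itemize}
\end{lemma}

\begin{proof}
Let $1\neq s\in S$. By a theorem of Burnside \cite[Theorem 3.9]{CTFG}, $|s^S|$ is not a prime power, and this proves (a). In case (b) we are done if $\ell$ divides $|s^S|$. Otherwise $s$ centralizes a Sylow $\ell$-subgroup, and therefore generates it. Then $|s^S|=|S|/\ell$ is divisible by $5$.
\end{proof}

\begin{proposition}\label{prop:alt}
Theorem \ref{thmC} holds for the alternating groups, the sporadic groups and the Tits group.
\end{proposition}

\begin{proof}
Apart from $A_6$, the only such groups not covered by Lemma \ref{lem:crit}(a) are $A_7$, $M_{22}$, $Suz$ and $Fi_{22}$. Their multipliers have orders $6$, $12$, $6$ and $6$. Lemma \ref{lem:crit}(b) applies to them with $\ell=7$, $11$, $13$ and $13$, respectively.
\end{proof}

\section{Simple Groups of Lie Type}\label{sec:lie}

In this section $q$ denotes a power of a prime $p$. We write $\PSL_k^\epsilon(q)$ for $\PSL_k(q)$ when $\epsilon=1$ and for $\PSU_k(q)$ when $\epsilon=-1$.

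\begin{proposition}\label{prop:lie}
Theorem \ref{thmC} holds for the simple groups of Lie type.
\end{proposition}

\begin{proof}
Let $S\not\cong A_6$ be simple of Lie type. By Lemma \ref{lem:crit}(a), we may assume that $|M(S)|$ has at least two prime divisors. By \cite[Theorem 5.1.4]{KL}, either $S=\PSL_k^\epsilon(q)$ and $|M(S)|=\gcd(k,q-\epsilon)$, or $S$ is one of the groups in the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$S$ & $\PSL_3(4)$ & $\PSU_4(3)$ & $\PSU_6(2)$ & $\Omega_7(3)$ & ${}^2E_6(2)$\\
\hline
$|M(S)|$ & $48$ & $36$ & $12$ & $6$ & $12$\\
\hline
$\ell$ & $7$ & $7$ & $11$ & $13$ & $19$\\
\hline
\end{tabular}
\end{center}
For these five groups, Lemma \ref{lem:crit}(b) applies with the indicated prime $\ell$.

Now let $S=\PSL_k^\epsilon(q)$, where $d=\gcd(k,q-\epsilon)=|M(S)|$ has at least two prime divisors. Then $k\geq6$ and $q\geq5$. Let $1\neq s\in S$. Since $p$ does not divide $d$, we may assume that $p$ does not divide $|s^S|$, so that $s$ centralizes a Sylow $p$-subgroup $U$ of $S$. We have $\bC_S(U)=\bZ(U)$, and the nontrivial elements of $\bZ(U)$ are the images of transvections (see \cite[Corollary 3.1.4 and Theorem 3.3.1]{GLS}).

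Let $\hat s$ be the transvection above $s$. It is the only unipotent preimage of $s$, so $\bC_S(s)$ stabilizes the image of $\hat s-1$ on the natural module. This image is a $1$-space, which is isotropic if $\epsilon=-1$. The group $S$ is transitive on such $1$-spaces, and so $|s^S|$ is divisible by their number, which is
\[
\frac{q^k-1}{q-1}\quad\text{if }\epsilon=1,\qquad\qquad
\frac{(q^k-(-1)^k)(q^{k-1}-(-1)^{k-1})}{q^2-1}\quad\text{if }\epsilon=-1 .
\]
Put $e=k$ if $\epsilon=1$. If $\epsilon=-1$, put $e=2j$, where $j$ is the odd member of $\{k-1,k\}$. Since $e\geq6$ and $q\geq5$, Zsigmondy's theorem \cite[Theorem 5.2.14]{KL} provides a prime $r$ that divides $q^e-1$ but does not divide $q^i-1$ for $1\leq i<e$. When $\epsilon=-1$, this prime divides $q^j+1$. In both cases $r$ divides the number displayed above, and hence it divides $|s^S|$. Finally, $r$ does not divide $d$, because $d$ divides $q^2-1$.
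\end{proof}

By the Classification, Propositions \ref{prop:alt} and \ref{prop:lie} together give Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are therefore proved.

\end{document}
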